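\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Friction on an Impurity in a Weyl Spin-Orbit-Coupled Condensate:
Sixth-Power Law and Saturating Transverse Force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive closed-form laws for the drag on a weakly coupled point impurity in a three-dimensional plane-wave condensate with Weyl spin-orbit coupling. At low speed the force points along the soft axis of the condensate and grows as the sixth power of the velocity along that axis. At high speed its transverse part tends to a constant that does not depend on the atomic interactions. This constant is of second order in the spin-orbit strength, one order lower than previously reported. We also obtain the drag through third order for weak coupling, and at any velocity for strong coupling. The Landau criterion is shown to be sharp, and the critical velocities along the condensate momentum are determined.
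\end{abstract}

\maketitle

An impurity pulled through a superfluid is a direct probe of its elementary excitations. Landau traced friction to their emission~\cite{Landau}, and a threshold for dissipation has been observed in atomic Bose-Einstein condensates (BECs)~\cite{Raman}. For an anisotropic spectrum $\omega(\mathbf q)$, the threshold for motion along a unit vector $\mathbf e$ is~\cite{Yu}
\begin{equation}
v_c(\mathbf e)=\inf_{\mathbf q\cdot\mathbf e>0}\frac{\omega(\mathbf q)}{\mathbf q\cdot\mathbf e}.
\end{equation}
This criterion says nothing about the size of the force. For a scalar BEC the force is known in closed form~\cite{AP}.

Spin-orbit coupling (SOC) changes the problem because it breaks Galilean invariance~\cite{Zhu} and can produce a soft, smectic-like phonon~\cite{smectic}. For a two-dimensional Rashba BEC with spin-independent interactions, He, Zhu and Liu found a transverse drag and a critical velocity that vanishes in all directions but one~\cite{HZL}. The Raman-coupled stripe phase was treated in Ref.~\cite{MS}. For Weyl SOC of strength $\lambda$, Liao, Fialko, Brand and Z\"ulicke expressed the drag as a momentum integral and evaluated it numerically~\cite{Liao}. They reported a finite critical velocity, and corrections of order $\lambda^2$ along the velocity and $\lambda^3$ along the condensate momentum, without coefficients. A later study showed that the critical velocity is in fact zero outside one plane~\cite{EPJD}. To our knowledge, no closed-form law for the force has been given.

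In this Letter, we obtain such laws in four regimes: weak SOC [Eq.~(\ref{weak})], high speed [Eq.~(\ref{fast})], strong SOC [Eq.~(\ref{strong})] and low speed [Eqs.~(\ref{slowy})--(\ref{slow9})]. The low- and high-speed laws hold for any SOC strength. We also determine when the force vanishes. As in Ref.~\cite{Liao}, we use Bogoliubov theory at zero temperature and work to second order in the impurity coupling $g_i$.

With $\hbar=2m=1$, the Hamiltonian is
\begin{align}
H=\int d^3r\,\Big[&\Psi^\dagger(p^2+\lambda\vec\sigma\cdot\mathbf p-\mu)\Psi+\frac g2(n_\uparrow^2+n_\downarrow^2)\nonumber\\
&+g_{\uparrow\downarrow}n_\uparrow n_\downarrow+g_i\,n\,\delta(\mathbf r-\mathbf vt)\Big],
\end{align}
where $n=n_\uparrow+n_\downarrow$, $\lambda>0$ and $|g_{\uparrow\downarrow}|<g$. The condensate has density $n_0$ and momentum $\mathbf K=(-\lambda/2,0,0)$. We write $\mathbf e=\mathbf v/v$ and
\begin{gather}
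c^2=(g+g_{\uparrow\downarrow})n_0,\qquad d^2=(g-g_{\uparrow\downarrow})n_0,\nonumber\\
\kappa^2=\lambda^2+d^2,\qquad \Delta=c^2-d^2 .
\end{gather}

Let $\Psi=e^{i\mathbf K\cdot\mathbf r}[(\sqrt{n_0}+a)|+\rangle+b|-\rangle]$, with $|\pm\rangle=(1,\pm1)^T/\sqrt2$, $a=a_1+ia_2$ and $b=b_1+ib_2$. The linearized Gross-Pitaevskii equations are
\begin{align*}
i\dot a&=-\nabla^2a+\lambda(\partial_y-i\partial_z)b+c^2a_1+g_i\sqrt{n_0}\,\delta(\mathbf r-\mathbf vt),\\
i\dot b&=(\lambda^2-\nabla^2+2i\lambda\partial_x)b-\lambda(\partial_y+i\partial_z)a+d^2b_1 .
\end{align*}
The Fourier amplitudes $\psi=(a_1,a_2,b_1,b_2)^T$ obey $Q\psi=-g_i\sqrt{n_0}(1,0,0,0)^T$ at $\omega=\mathbf q\cdot\mathbf v+i0$, where
\begin{equation}
Q=\begin{pmatrix}
s+c^2&-i\omega&i\lambda q_y&i\lambda q_z\\
i\omega&s&-i\lambda q_z&i\lambda q_y\\
-i\lambda q_y&i\lambda q_z&s+\kappa^2&-i\Omega\\
-i\lambda q_z&-i\lambda q_y&i\Omega&s+\lambda^2
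\end{pmatrix},
\label{Q}
\end{equation}
$s=q^2$ and $\Omega=\omega+2\lambda q_x$. With $w=\omega+\lambda q_x$, the determinant is
\begin{align}
P={}&(s^2-w^2)^2+(c^2+d^2)s(s^2-w^2)+c^2\kappa^2s^2\nonumber\\
&-2\lambda sw(\Delta q_x+2\lambda\omega)\nonumber\\
&+\lambda^2[c^2(\kappa^2q_x^2+d^2q_z^2)-\kappa^2\omega^2].
\label{P}
\end{align}
The density response is $2(Q^{-1})_{11}=2N/P$, with $N=\partial P/\partial(c^2)$ at fixed $d$. This $N$ is minus the numerator found in Ref.~\cite{Liao}.

Write $Q=\mathcal H-\omega J$, $\rho=(a_1,b_1)^T$ and $\phi=(a_2,b_2)^T$. Then $\psi^\dagger J\psi=2\,\mathrm{Re}(i\rho^\dagger\phi)$, and
\begin{gather}
\psi^\dagger\mathcal H\psi=|E\rho+iS\phi|^2+|E\phi-iS\rho|^2+c^2|a_1|^2+d^2|b_1|^2,\nonumber\\
S=\begin{pmatrix}q_x&q_z\\q_z&-q_x\end{pmatrix},\qquad
E=\begin{pmatrix}0&iq_y\\-iq_y&\lambda\end{pmatrix}.
\label{squares}
\end{gather}
Thus $\mathcal H>0$ for $\mathbf q\ne0$. The roots of $P$ are two frequencies $0<\omega_1(\mathbf q)\le\omega_2(\mathbf q)$ and their partners $-\omega_j(-\mathbf q)$. A mode normalized by $\psi^\dagger J\psi=1$ has weight $Z_j=2|a_1|^2$ in the density response.

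The force needed to sustain the motion, $\mathbf F=g_i\nabla n|_{\mathbf r=\mathbf vt}$, is given by the usual expression~\cite{AP,Yu,Liao}
\begin{equation}
\mathbf F=\frac{g_i^2n_0}{4\pi^2}\sum_j\int d^3q\;\mathbf q\,Z_j\,\delta(\omega_j-\mathbf q\cdot\mathbf v).
\label{F}
\end{equation}
All three components therefore follow from one scalar:
\begin{equation}
\mathbf F=\frac{g_i^2n_0}{4\pi^2}\nabla_{\mathbf v}W,\quad
W=\sum_j\int d^3q\,Z_j\Theta(\mathbf q\cdot\mathbf v-\omega_j).
\label{W}
\end{equation}

Three bounds will control our remainders:
\begin{subequations}
\begin{align}
Z_j&\le2\omega_j/c^2,\label{bZ}\\
\omega_1&\ge\epsilon(\mathbf q)\equiv(|\mathbf K+\mathbf q|-\lambda/2)^2,\label{bfree}\\
|\nabla\omega_j|&\le\max(c,d)+2(q+\lambda).\label{bgroup}
\end{align}
\end{subequations}
The first follows from $\omega_j=\psi^\dagger\mathcal H\psi\ge c^2|a_1|^2$. The second holds because $\mathcal H$ is at least its noninteracting value. For the third, Eq.~(\ref{squares}) gives $\mathcal H=G^\dagger G$. Here $G$ consists of a $4\times4$ block $G_0$ with $\|G_0\|\le q+\lambda$, and a constant $2\times4$ block of norm $\max(c,d)$. The frequencies are the nonzero eigenvalues of the Hermitian matrix $GJG^\dagger$. The derivative of $G_0$ along any unit vector is unitary, so that of $GJG^\dagger$ is bounded by the right side of Eq.~(\ref{bgroup}).

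We begin with weak SOC, assuming $c\ne d$. Set $\mathbf q=\sqrt s\,\mathbf u$, with $|\mathbf u|=1$ and $u_\perp^2=u_y^2+u_z^2$, and $\omega=\sqrt s\,(\tau+i0)$. Then
\begin{equation}
W=\int_{\mathbf u\cdot\mathbf v>0}\!\!d^2u\int_0^{\mathbf u\cdot\mathbf v}\!\!d\tau\,R,\qquad
R=\frac1\pi\,\mathrm{Im}\!\int_0^\infty\! ds\,\frac{sN}{P}.
\label{R}
\end{equation}
With $s_c=\tau^2-c^2$ and $s_d=\tau^2-d^2$, Eq.~(\ref{P}) gives
\begin{align}
\frac{sN}{P}={}&\frac{s}{s-s_c}+\frac{\lambda^2M}{(s-s_c)^2(s-s_d)}\nonumber\\
&+4\lambda^3\tau u_x\frac{M+u_\perp^2s(s-s_d)}{(s-s_c)^2(s-s_d)^2}+\dots,
\label{series}
\end{align}
where $M=u_\perp^2s(s+3\tau^2)+d^2(\tau^2u_y^2+su_z^2)$.

The first term yields $W_0=\pi(v-c)^3(v+3c)\Theta(v-c)/6v$. This is the scalar result $F=g_i^2n_0(v^2-c^2)^2/8\pi v^2$~\cite{AP,Yu}; the preprint of Ref.~\cite{Liao} prints half this value.

For the other terms we use partial fractions. A simple pole at $s_c$ contributes $\Theta(s_c)$ to $R$, a double pole contributes $\delta(s_c)$, and likewise for $s_d$. The correction to $R$ is $\sum_{i=y,z}u_i^2(\lambda^2f_i+\lambda^3u_xh_i)$. With $\eta=\Theta(s_d)-\Theta(s_c)$,
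\begin{align}
f_y&=\Theta(s_c)+\eta\,(2\tau^2-d^2)^2/\Delta^2-c^2d^2\delta(s_c)/\Delta,\nonumber\\
f_z&=\Theta(s_c)+4\eta\,\tau^2s_d/\Delta^2,\nonumber\\
h_y&=\frac{4\tau}{\Delta^2}\Big\{\eta\big[6\tau^2-3d^2-2(2\tau^2-d^2)^2/\Delta\big]\nonumber\\
&\qquad\quad+d^2\tau^2[\delta(s_c)+\delta(s_d)]\Big\},\nonumber\\
h_z&=\frac{4\tau\eta}{\Delta^2}\big[6\tau^2-2d^2-8\tau^2s_d/\Delta\big].
\label{fh}
\end{align}
At fixed $\tau$ the angular integral covers the cap $\mathbf u\cdot\mathbf e>\nu\equiv\tau/v$. On this cap,
\begin{align*}
\int u_i^2\,d^2u&=\frac\pi3(2-3\nu+\nu^3)+\pi e_i^2\nu(1-\nu^2),\\
\int u_xu_i^2\,d^2u&=\frac\pi4e_x(1-\nu^2)[1-\nu^2+e_i^2(5\nu^2-1)].
\end{align*}
For $v>\max(c,d)$, the required moments over $0<\tau<v$ are
\begin{align*}
\int f_i\,(1,\tau,\tau^3)\,d\tau&=\Big(v+\mathrm{const},\ \frac{v^2}2+A_i,\ \frac{v^4}4+B_i\Big),\\
\int h_i\,(1,\tau^2,\tau^4)\,d\tau&=\Big(\frac23,\ C_i,\ D_i\Big).
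\end{align*}
All inverse powers of $\Delta$ cancel in the constants:
\begin{align}
A_y&=\frac\Delta6,& A_z&=\frac{d^2}2+\frac\Delta6,\nonumber\\
B_y&=\frac{d^2\Delta}3+\frac{\Delta^2}4,& B_z&=\frac{3d^4}4+\frac{5d^2\Delta}6+\frac{\Delta^2}4,\nonumber\\
C_y&=\frac{d^2}3,& C_z&=-\frac{2d^2}3,\nonumber\\
D_y&=\frac{2d^4}3-\frac{\Delta^2}5,& D_z&=-2d^4-\frac{4d^2\Delta}3-\frac{\Delta^2}5 .
\end{align}
Up to a velocity-independent term, we obtain
\begin{align}
W={}&W_0+\pi\lambda^2\sum_{i=y,z}\Big[\frac v4(1+e_i^2)-\frac{A_i}{v}(1-e_i^2)\nonumber\\
&\qquad\qquad\qquad+\frac{B_i}{3v^3}(1-3e_i^2)\Big]\nonumber\\
&+\frac{\pi\lambda^3e_x}4\sum_{i=y,z}\Big[\frac23(1-e_i^2)-\frac{2C_i}{v^2}(1-3e_i^2)\nonumber\\
&\qquad\qquad\qquad+\frac{D_i}{v^4}(1-5e_i^2)\Big].
\label{weak}
\end{align}

The error in $W$ and in its gradient is $O(\lambda^4|\ln\lambda|)$. This needs a separate argument, because the series (\ref{series}) is not uniform at small $q$. Divide the second and fourth rows and columns of $Q$ by $q$. The result is a polynomial in $q$, $\mathbf u$, $\tau$ and $\lambda/q$, whose determinant has simple roots in $\tau$ at $\lambda=0$. Hence $\omega_j/q$ and $Z_j/q$ are analytic in $q$ and $\lambda/q$ for $q>\Lambda\lambda$, where $\Lambda$ is a large constant. For $v\ne c,d$, the unperturbed surfaces $\omega_j/q=\mathbf u\cdot\mathbf v$ are regular in the variables $(q,\mathbf u)$ down to $q=0$.

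Momenta above a small fixed value therefore contribute an analytic function of $\lambda$. Below that value, a shell contributes $q^3dq$ times an analytic function of $q$ and $\lambda/q$. Its terms beyond third order sum to $O(\lambda^4|\ln\lambda|)$, and extending the retained terms to $q=0$ costs $O(\lambda^4)$. The ball $q<\Lambda\lambda$ contributes $O(\lambda^4)$ to $W$ by Eq.~(\ref{bZ}). For $v>\max(c,d)$ it contributes $O(\lambda^4)$ to $\mathbf F$ as well, since by Eq.~(\ref{bgroup}) $\mathbf q\cdot\mathbf v-\omega_j$ increases along $\mathbf v$ at a rate bounded below. For $v$ between $c$ and $d$, the same argument shows that Eqs.~(\ref{R}) and (\ref{fh}) give $W$ to the stated accuracy.

The $\lambda^2$ term in Eq.~(\ref{weak}) depends on direction. For oblique motion the transverse force is therefore of order $\lambda^2$, and it is generally not in the plane of $\mathbf v$ and $\mathbf K$. The order $\lambda^3$ reported in Ref.~\cite{Liao} applies to $F_x$ when $\mathbf v\perp\mathbf K$. In particular, $F_x=g_i^2n_0\lambda^3X_i/24\pi v$ for motion along the axis $i=y,z$, with
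\begin{align}
X_y&=1+\frac{4d^2}{v^2}-\frac{70d^4+20d^2\Delta-9\Delta^2}{10v^4},\nonumber\\
X_z&=1-\frac{5d^2}{v^2}+\frac{130d^4+80d^2\Delta+9\Delta^2}{10v^4}.
\end{align}
At the parameters of Ref.~\cite{Liao}, $g_{\uparrow\downarrow}=g/2$ and $v=1.5\sqrt{gn_0}$, these equal $1.52$ and $1.50$. This agrees with the apparent isotropy of $F_x$ seen there, and shows that it is accidental.

Next we let $v\to\infty$ at arbitrary fixed $\lambda$, $c$ and $d$. As in the Rashba case~\cite{HZL}, $P/s$ is a cubic in $s$ along each ray. From Eq.~(\ref{P}),
\begin{equation}
\frac{sN}{P}=1+\frac{\tau^2-c^2+\lambda^2u_\perp^2}{s}+O(s^{-2}),
\label{sumrule}
\end{equation}
so the three residues add up to $\tau^2-c^2+\lambda^2u_\perp^2$. For $\tau$ above a large constant $\tau_0$, the line $\omega=\tau q$ crosses each branch at $s\simeq\tau^2$. It crosses the upper branch once more at $s\simeq\lambda^2\kappa^2/\tau^2$, because $\omega_2(0)=\lambda\kappa$. This accounts for all three roots.

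The outer residues enter $R$ with a plus sign. The inner one enters with a minus sign, but it is only $O(\tau^{-6})$, since $N/s=O(1)$ and $\partial_s(P/s)\simeq\tau^4$ there. Thus
\begin{equation*}
R=\tau^2-c^2+\lambda^2u_\perp^2+O(\tau^{-6}).
\end{equation*}
In the remaining directions, $0<\mathbf u\cdot\mathbf v<\tau_0$, Eq.~(\ref{bfree}) confines the emitted momenta to a fixed ball. By Eqs.~(\ref{bZ}) and (\ref{bgroup}) they contribute $O(1/v)$ to the force. Integrating $\mathbf uR$ over the forward hemisphere gives
\begin{align}
\mathbf F=\frac{g_i^2n_0}{8\pi}\Big\{&\Big[v^2-2c^2+\frac{\lambda^2}2(3+e_x^2)\Big]\mathbf e\nonumber\\
&-\lambda^2e_x\hat{\mathbf x}\Big\}+O(1/v).
\label{fast}
\end{align}
If $\theta$ is the angle between $\mathbf v$ and $\mathbf K$, the transverse force saturates at $g_i^2n_0\lambda^2|\sin2\theta|/16\pi$, whatever the values of $g$ and $g_{\uparrow\downarrow}$. In the two-dimensional Rashba gas, by contrast, it becomes very small at high speed~\cite{HZL}.

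Strong SOC corresponds to $c,d\to0$ at fixed $\lambda$ and $\mathbf v$. The particle and hole amplitudes $\psi_\pm=(\rho\pm i\phi)/\sqrt2$ satisfy $|\psi_+|^2-|\psi_-|^2=1$ and $\omega_j\ge\epsilon(\mathbf q)|\psi_+|^2+\epsilon(-\mathbf q)|\psi_-|^2$. The integrand of $W$ is therefore at most $2+4vq/[\epsilon(\mathbf q)+\epsilon(-\mathbf q)]$, and it vanishes outside a fixed ball. The denominator is zero only at $\mathbf q=0$, where it behaves as $2q_x^2+2q^4/\lambda^2$. The bound is thus integrable, and we may take the limit under the integral.

Write $\mathbf K+\mathbf q=p\mathbf u$, and let $p<0$ represent the upper band. The limiting weight is $(1-u_x)/2$, and the allowed region is $(p-\lambda/2)^2<pt+\lambda v_x/2$, with $t=\mathbf u\cdot\mathbf v$. Integrating over $p$ and over the azimuth about $\mathbf v$ leaves
\begin{equation*}
W=\frac{\pi}{12v}\int_{-v}^vdt\,\Big(1-\frac{e_xt}v\Big)\,[3(t+\lambda)^2+Y]\,\mathrm{Re}\sqrt Y,
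\end{equation*}
where $Y=t^2+2\lambda(t+v_x)$. The antiderivative is $Y^{3/2}$ times a polynomial. With $[x]_+=\max(x,0)$,
\begin{align}
W=\frac{\pi}{60v}\sum_\pm\,&\big[v^2+2\lambda v(e_x\pm1)\big]_+^{3/2}\nonumber\\
&\times\big[(5\mp4e_x)v\pm\lambda(5\mp3e_x+2e_x^2)\big].
\label{strong}
\end{align}
Through Eq.~(\ref{W}), this gives the limit of the force averaged over any range of velocities. Its expansion in $\lambda$ is
\begin{equation*}
W=\frac{\pi v^3}6+\frac{\pi\lambda^2v}4(3-e_x^2)+\frac{\pi\lambda^3}6e_x(1+e_x^2)+\dots,
\end{equation*}
which independently confirms Eq.~(\ref{weak}) at $c=d=0$.

We now turn to the critical velocity. Let $\mathcal V$ be the closed convex set of velocities with $\mathbf q\cdot\mathbf v\le\omega_1(\mathbf q)$ for all $\mathbf q$. Below threshold, Eq.~(\ref{F}) gives no drag. The converse is not automatic, since a mode may have $Z_j=0$, as the spin wave does at $\lambda=0$.

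For $\lambda>0$, however, every mode with $q_yq_z\ne0$ couples to the impurity. Suppose that $Q\psi=0$ and $a_1=0$. The first row of Eq.~(\ref{Q}), and the other three rows combined with weights $(\Omega,\lambda q_y,\lambda q_z)$, give
\begin{align*}
-\omega a_2+\lambda q_yb_1+\lambda q_zb_2&=0,\\
\Omega sa_2+\lambda q_y(s+\kappa^2)b_1+\lambda q_z(s+\lambda^2)b_2&=0 .
\end{align*}
These real constraints are independent because $\kappa\ne\lambda$, so $\psi$ is real up to a phase. For such a vector only the positive diagonal of $Q$ contributes to $\psi^\dagger Q\psi$, which forces $\psi=0$. Hence $Z_j>0$. Also $\omega_1<\omega_2$, since a degenerate pair would contain a mode with $a_1=0$.

If $\mathbf v\notin\mathcal V$, the set $\omega_1<\mathbf q\cdot\mathbf v$ is open, bounded and nonempty. Its boundary has positive area away from the planes $q_yq_z=0$, so Eq.~(\ref{F}) gives $\mathbf v\cdot\mathbf F>0$. The Landau criterion is therefore sharp. Just inside that boundary $\omega_1<\mathbf q\cdot\mathbf v<\omega_2$, so that $P<0$. It follows that $\mathbf v\in\mathcal V$ exactly when $P(\mathbf q,\mathbf q\cdot\mathbf v)\ge0$ for all $\mathbf q$.

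To examine long wavelengths, count $q_y$ as first order and $q_x$, $q_z$, $\omega$ as second order. The leading, fourth-order terms are $P=\lambda^2\kappa^2(\omega_0^2-\omega^2)$ and $N=\lambda^2\kappa^2\omega_0^2/c^2$, with
\begin{equation}
\omega_0=c\sqrt{q_x^2+\frac{d^2}{\kappa^2}q_z^2+\frac{q_y^4}{\lambda^2}} .
\label{phonon}
\end{equation}
Thus $\omega_1\simeq\omega_0$ and $Z_1\simeq\omega_0/c^2$. The phonon is quadratic along $y$, so $\mathcal V$ lies in the plane $v_y=0$, as found in Ref.~\cite{EPJD}. Within that plane, Eq.~(\ref{phonon}) confines $\mathcal V$ to the ellipse
\begin{equation}
\beta^2\equiv\frac{v_x^2}{c^2}+\frac{\kappa^2v_z^2}{c^2d^2}\le1 .
\end{equation}

The set $\mathcal V$ also contains a disk. Take $v_y=0$ and define $k=(q_x^2+q_z^2)^{1/2}$, $\hat S=S/k$, $t=\mathbf q\cdot\mathbf v/k$ and $f=E\rho+iS\phi$. Since $\hat S^2=1$,
\begin{equation*}
k\,\psi^\dagger J\psi=2\,\mathrm{Re}\,\rho^\dagger\hat Sf-\rho^\dagger\{\hat S,E\}\rho ,\qquad\|\{\hat S,E\}\|\le2\lambda .
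\end{equation*}
Insert this and Eq.~(\ref{squares}) into $Q=\mathcal H-tkJ$, and minimize over $f$. The result is $\psi^\dagger Q\psi\ge[\min(c^2,d^2)-t^2-2\lambda|t|]\,|\rho|^2$, with $|t|\le v$. For every direction in the $xz$ plane, therefore,
\begin{equation}
v_c\ge\sqrt{\lambda^2+\min(c^2,d^2)}-\lambda .
\label{disk}
\end{equation}

Along the $x$ axis the thresholds are
\begin{subequations}
\begin{align}
v_c(+\hat{\mathbf x})&=\min(c,\kappa-\lambda),\label{plus}\\
v_c(-\hat{\mathbf x})&=c\quad\text{iff}\quad(c-\lambda)^2\le\kappa(c+\lambda).\label{minus}
\end{align}
\end{subequations}
To prove this, take $\mathbf v=v\hat{\mathbf x}$ with $v$ of either sign. At fixed $s$ and $q_x$, $P$ increases with $q_z^2$, so we may set $q_z=0$. With $\xi=q_x^2/s$ and $\tilde v=v+\lambda$,
\begin{gather}
P/s^2=\xi P_1+(1-\xi)P_0-\tilde v^4\xi(1-\xi),\nonumber\\
P_0=s^2+(c^2+d^2)s+c^2\kappa^2,\nonumber\\
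P_1=\Big(1+\frac{c^2-v^2}s\Big)\Big\{(s-\lambda\kappa)^2\qquad\qquad\nonumber\\
\qquad\qquad+s\big[(\kappa+\lambda)^2-(v+2\lambda)^2\big]\Big\}.
\end{gather}
Minimizing over $0\le\xi\le1$ shows that $v\hat{\mathbf x}\in\mathcal V$ exactly when
\begin{equation}
P_1\ge0\quad\text{and}\quad\sqrt{P_0}+\sqrt{P_1}\ge\tilde v^2\quad\text{for all }s>0.
\label{axis}
\end{equation}
The first condition is equivalent to $|v|\le c$ and $|v+2\lambda|\le\kappa+\lambda$. For $v\ge0$ it implies the second. Indeed, $c\ge v$ and $\kappa\ge\tilde v$ give $P_0\ge(s+v\tilde v)^2$, while $\sqrt{P_1}\ge\lambda\kappa-s$. The sum of the roots is then at least $\lambda\kappa+v\tilde v\ge\tilde v^2$, which proves Eq.~(\ref{plus}).

For $v=-c$, the limit $s\to0$ of Eq.~(\ref{axis}) shows that the inequality in Eq.~(\ref{minus}) is necessary. Conversely, Eq.~(\ref{P}) shows that $P/s^2$ is now linear in $\xi$ at fixed $s-\tilde v^2\xi$. It is therefore enough to test the boundaries $\xi=0$, $\xi=1$ and $s=0$. The first gives $P_0>0$, and the third gives the inequality itself. The second requires $c\le\kappa+3\lambda$, which the inequality implies. This proves Eq.~(\ref{minus}).

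When the inequality fails, Eq.~(\ref{axis}) fixes a threshold below $c$. This happens at small $\lambda$ whenever $g_{\uparrow\downarrow}>0$, so the $\lambda$-independent threshold reported in Ref.~\cite{Liao} has a limited range. For $g_{\uparrow\downarrow}\ge0$, Eqs.~(\ref{disk}) and (\ref{plus}) show that the smallest in-plane critical velocity is exactly $\kappa-\lambda$.

Finally, we calculate the drag just outside the flat set $\mathcal V$. Let $(v_x,v_z)$ lie in its two-dimensional interior, so that $\beta<1$, and let $v_y\to0$. This includes slow motion in any direction. We find
\begin{align}
F_y&=\frac{g_i^2n_0\,\kappa\lambda^4}{8\pi c^8d}\,\frac{1+\beta^2/6}{(1-\beta^2)^{9/2}}\;v_y^6\,\mathrm{sgn}\,v_y+O(v_y^8),\label{slowy}\\
\frac{(F_x,F_z)}{F_y}&=\frac{(8+\beta^2)\,v_y}{(6+\beta^2)(1-\beta^2)c^2}\Big(v_x,\frac{\kappa^2v_z}{d^2}\Big)+O(v_y^3).\label{slowx}
\end{align}

To derive these laws, note that $v_xq_x+v_zq_z\le(1-\zeta)\omega_1$ for some $\zeta>0$. Emission then requires $\zeta\omega_j\le v_yq_y$. For small $v_y$ this excludes the upper branch and restricts the lower one to small $q$. Write $\mathbf q=(\ell^2\xi_x,\ell\xi_y,\ell^2\xi_z)$, with $\boldsymbol\xi$ on the closed surface $\omega_0=1$, so that $d^3q\propto\ell^4d\ell$. The phonon is a simple root of $P/\ell^4$, so $\omega_1/\ell^2$ and $Z_1/\ell^2$ are analytic in $\ell^2$. The emission region is bounded by
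\begin{equation*}
\ell\,(\omega_1/\ell^2-v_x\xi_x-v_z\xi_z)=v_y\xi_y ,
\end{equation*}
where the bracket is at least $1-\beta$ at $\ell=0$. By the implicit function theorem, $W$ is $|v_y|^7$ times an analytic function of $v_x$, $v_z$ and $v_y^2$. Its leading term follows from Eq.~(\ref{phonon}) and may be differentiated.

At fixed $q_y$, $\omega_0$ is the energy of a relativistic particle with mass $m_y=cq_y^2/\lambda$ and momentum $\boldsymbol\pi=(cq_x,cdq_z/\kappa)$. Also $v_xq_x+v_zq_z=\boldsymbol\beta\cdot\boldsymbol\pi$, with $|\boldsymbol\beta|=\beta$. Apply a Lorentz boost with velocity $\boldsymbol\beta$ and $\gamma=(1-\beta^2)^{-1/2}$. It preserves $d^2\pi/\omega_0$, gives $\omega_0=\gamma(\omega'+\boldsymbol\beta\cdot\boldsymbol\pi')$, and turns the emission condition into $\omega'<\gamma v_yq_y$. For $v_y>0$,
\begin{align}
W&\simeq\frac{2\pi\kappa\gamma^2}{c^4d}\int_0^{\lambda\gamma v_y/c}\!\!dq_y\int_{m_y}^{\gamma v_yq_y}\!\!d\omega'
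\Big[\omega'^2+\frac{\beta^2}2(\omega'^2-m_y^2)\Big]\nonumber\\
&=\frac{\pi\kappa\lambda^4}{14\,c^8d}\,\gamma^9\Big(1+\frac{\beta^2}6\Big)v_y^7 .
\end{align}
The gradient of this expression gives Eqs.~(\ref{slowy}) and (\ref{slowx}).

For $\mathbf v=v\hat{\mathbf y}$, the leading term of Eq.~(\ref{slowx}) vanishes. The force $F_x$ then comes from the lowest terms of $P$ and $N$ that are odd in $q_x$, namely $-4\lambda(c^2+\lambda^2)q_xq_y^2\omega$ and $-4\lambda q_xq_y^2\omega$. We use $Z_1\delta(\omega_1-\omega)=2N\delta(P)$ at $\omega=vq_y$. For fixed $q_y$, the curve $P=0$ is an ellipse, on which
\begin{gather*}
\langle q_x\rangle=\frac{2(c^2+\lambda^2)q_y^2\omega}{\lambda\kappa^2c^2},\qquad
\langle q_x^2\rangle=\frac{\omega^2-m_y^2}{2c^2},\\
N=\lambda^2(\kappa^2\omega^2+4\lambda q_xq_y^2\omega)/c^2 .
\end{gather*}
Corrections even in $q_x$ affect only higher orders, and the measure of the ellipse is independent of $q_y$. Integrating $\langle q_xN\rangle$ and $q_y\langle N\rangle$ over $0<q_y<\lambda v/c$ gives
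\begin{equation}
\frac{F_x}{F_y}=\frac{\lambda(4c^2+5\lambda^2)}{3c^4\kappa^2}\,v^3+O(v^5).
\label{slow9}
\end{equation}
The transverse force for motion along $y$ thus starts as $v^9$.

According to Eq.~(\ref{slowx}), the drag on a slow impurity with $v_y\ne0$ aligns with the $y$ axis. Its angle to the velocity can therefore approach $90^\circ$ for any $\lambda>0$. The force is also very weak. For $g_{\uparrow\downarrow}=g/2$, $\lambda=1$ and $\mathbf v=0.3\,\hat{\mathbf y}$, in units with $gn_0=1$, the leading term is about $10^{-5}g_i^2n_0$. This may explain why it appeared as a finite threshold in Ref.~\cite{Liao}.

In summary, we have obtained the non-collinear drag in a Weyl spin-orbit-coupled BEC in closed form at low and high speed, and for weak and strong SOC. The force starts as $v_y^6$ along the soft axis, and its transverse part saturates at high speed at a value set by $\lambda^2\sin2\theta$. The Landau criterion is sharp, and the thresholds along the condensate momentum are fixed by Eqs.~(\ref{plus}) and (\ref{axis}). For other directions in the frictionless plane we have given bounds and a polynomial criterion, but no closed formula. Finite temperature, trapping and higher orders in $g_i$ remain to be studied.

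\begin{thebibliography}{10}
\bibitem{Landau} L. D. Landau, J. Phys. USSR \textbf{5}, 71 (1941).
\bibitem{Raman} C. Raman \emph{et al.}, Phys. Rev. Lett. \textbf{83}, 2502 (1999).
\bibitem{Yu} Z.-Q. Yu, \emph{Landau's criterion for an anisotropic Bose-Einstein condensate}, arXiv:1701.08686.
\bibitem{AP} G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{Zhu} Q. Zhu, C. Zhang, and B. Wu, Europhys. Lett. \textbf{100}, 50003 (2012).
\bibitem{smectic} C.-M. Jian and H. Zhai, Phys. Rev. B \textbf{84}, 060508 (2011); for helical superfluids see T.-C. Hsieh, H. Ma, and L. Radzihovsky, arXiv:2206.00013.
\bibitem{HZL} P.-S. He, Y.-H. Zhu, and W.-M. Liu, Phys. Rev. A \textbf{89}, 053615 (2014).
\bibitem{MS} G. I. Martone and G. V. Shlyapnikov, arXiv:1805.12552.
\bibitem{Liao} R. Liao, O. Fialko, J. Brand, and U. Z\"ulicke, Phys. Rev. A \textbf{93}, 023625 (2016). Our comparisons refer to the preprint arXiv:1511.00886.
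\bibitem{EPJD} \emph{Superfluid critical velocity of spin-orbit coupled Bose-Einstein condensates}, Eur. Phys. J. D (2017), doi:10.1140/epjd/e2017-80209-4. The vanishing of $v_c$ outside one plane is due to this work. We know it only from its abstract, so our in-plane thresholds may partly overlap with its contents.
\end{thebibliography}

\end{document}
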